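\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cross}{cross}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Snake Graphs and Caldero-Chapoton Functions,\\ One Tile at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An unpunctured triangulated orbifold with orbifold points of order three determines a gentle algebra. Banaian and Valdivieso proved that the Caldero-Chapoton functions of its string modules and quasi-simple band modules, with principal coefficients, are the snake graph and band graph expansions of the corresponding curves. We give a short proof of this theorem which treats strings and bands together. It consists of cutting a graph into its tiles, two dimension counts, and the fixed point formula for a torus action.
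\end{abstract}

\section{Introduction}

There are two standard ways to expand a cluster variable coming from a surface. One is a sum over the perfect matchings of a snake graph \cite{MS}, which extends to closed curves by means of band graphs \cite{MSW}. The other is the Caldero-Chapoton function of a module \cite{CC,CLS}, which is built from a $g$-vector and the Euler characteristics of quiver Grassmannians. For unpunctured surfaces, combinatorial expansions were compared with Caldero-Chapoton functions by Br\"ustle and Zhang \cite{BZ} and by Gei{\ss}, Labardini-Fragoso, and Schr\"oer \cite[Section 11]{GLS}.

Both constructions are available for the generalized cluster algebras which Chekhov and Shapiro attach to orbifolds \cite{CS}. The graphs are due to Banaian and Kelley \cite{BK}, and the gentle algebras, for orbifold points of order three, are due to Labardini-Fragoso and Mou \cite{LM}. Banaian and Valdivieso showed that the two expansions agree \cite[Theorem 10]{BV}. Their proof uses Haupt's theorem on Euler characteristics \cite{Haupt}, the lattice bijection of \c{C}anak\c{c}\i{} and Schroll \cite{CaSc} together with an extension of it to bands, the twist-parity condition of \cite{MSW}, and minimal injective presentations of string modules \cite{PPP} and band modules. The $g$-vector is matched with the minimal matching by an analysis of peaks, deeps, zig-zags and endpoints.

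We prove their theorem (Theorem \ref{thm:main}) without assuming any of these results. The main observation is that a matching of a snake or band graph amounts to a matching of each tile, with one copy of each glued edge removed. This describes all matchings at once, with their weights and heights. A weight is then a product with one factor for each tile and one for each glued edge. The $g$-vector has the same form when it is written in terms of dimensions and ranks, so the two can be compared factor by factor. The one outside result in the proof is that a variety with a torus action has the same Euler characteristic as its fixed locus \cite{BB}.

Each of our three lemmas has predecessors. The bijection in Lemma \ref{lem:match} is known from \cite{MSW,CaSc,BV}, and related formulas are given by complete paths \cite{Schiffler}, matrix products \cite{MW}, and labeled posets \cite{KY}, recently also for punctured orbifolds \cite{BKKKY}. We obtain it by applying at every glued edge the cutting operation which defines good matchings in \cite{MSW}. Lemma \ref{lem:euler} is due to Cerulli Irelli for orientable strings \cite{CI} and to Haupt in general \cite{Haupt}; Jun and Sistko point out apparent gaps in Haupt's argument and repair them for trees and primitive cycles \cite{JS}. The idea of iterating torus actions is Haupt's. Our simplification is to produce each action by counting equations and unknowns. Lemma \ref{lem:g} is the form taken here by the linear-algebraic description of $g$-vectors of Derksen, Weyman, and Zelevinsky \cite{DWZ}. All three lemmas are proved in full.

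Section \ref{sec:orbifolds} fixes the notation for orbifolds, strings and bands. Section \ref{sec:snake} describes the matchings. In Section \ref{sec:CC} we compute the Euler characteristics and $g$-vectors, deduce the theorem, and give an example.

\section{Orbifolds and Gentle Algebras}\label{sec:orbifolds}

The objects in this section are those of \cite{BV}. Throughout, $K$ is an algebraically closed field.

\subsection{The Algebra of a Triangulation}

Let $\mathcal{O}$ be a compact oriented surface with finitely many interior orbifold points, all of order three, and finitely many marked points, all on the boundary and at least one on each boundary component. Fix a triangulation $T=\{\tau_1,\dots,\tau_n\}$. Give $\tau_i$ the weight $x_i$, and give each boundary segment the weight $1$.

The arcs of $T$ cut $\mathcal{O}$ into triangles and monogons. Each monogon contains one orbifold point and is bounded by a \emph{pending arc}. It is the quotient of a triangle by a rotation of order three. We therefore count it as a triangle whose three edges all carry the pending arc, and we read curves in it by lifting them to this triangle.

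Each of the two sides of $\tau_i$ now faces a triangle, in which $\tau_i$ has a \emph{predecessor} and a \emph{successor} in counterclockwise order. Let $p_i$ be the product of the weights of the two predecessors of $\tau_i$, and let $q_i$ be the product for the two successors.

The quiver $Q=Q_T$ has vertices $1,\dots,n$ and an arrow $\alpha\colon i\to k$ for each corner of a triangle at which $\tau_k$ succeeds $\tau_i$. A monogon has one corner and contributes one loop. Thus
\begin{equation}\label{eq:pq}
p_i=\prod_{t(\alpha)=i}x_{s(\alpha)},\qquad q_i=\prod_{s(\alpha)=i}x_{t(\alpha)}.
\end{equation}
The \emph{third edge} of $\alpha$ is the remaining edge of its triangle, and we write $c_\alpha$ for its weight. The third edge is a predecessor of $\tau_{s(\alpha)}$ and a successor of $\tau_{t(\alpha)}$.

If the third edge of $\alpha$ is in $T$, let $\alpha^+$ be the arrow which follows $\alpha$ in the same triangle; for a loop, $\alpha^+=\alpha$. The map $\alpha\mapsto\alpha^+$ permutes the arrows whose third edge is in $T$, and $c_{\alpha^+}=x_{s(\alpha)}$. All other arrows have $c_\alpha=1$. The gentle algebra of $T$ is $\Lambda=KQ/I$, where $I$ is generated by the paths $\alpha\alpha^+$.

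\subsection{Strings and Bands}

A walk in a quiver is \emph{reduced} if no letter is followed by its formal inverse. An \emph{open word} is a reduced walk, possibly trivial. A \emph{cyclic word} is a nontrivial closed walk, read cyclically, which is reduced and is not a proper power.

The \emph{diagram} $\Gamma$ of a word $w$ is a quiver whose underlying graph is a path if $w$ is open and a cycle if $w$ is cyclic. Its vertices $1,\dots,m$ lie over the successive vertices $w(1),\dots,w(m)$ of the walk. It has one arrow for each letter, pointing forwards for a direct letter and backwards for an inverse one. We write $\bar a$ for the arrow under $a\in\Gamma_1$. Since $w$ is reduced, distinct arrows over the same arrow have distinct sources and distinct targets.

Choose scalars $\lambda_a\in K^\times$ for $a\in\Gamma_1$. The representation $M=M(w)$ has a basis $z_1,\dots,z_m$ with $z_j\in M_{w(j)}$. For each $a\colon u\to v$ we set $M_{\bar a}z_u=\lambda_az_v$, and all other actions of arrows on basis vectors are zero. Hence
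\begin{equation}\label{eq:ranks}
\dim M_i=\#\{j: w(j)=i\},\qquad \rank M_\alpha=\#\{a:\bar a=\alpha\}.
\end{equation}

\begin{definition}
A subset $H\subseteq\Gamma_0$ is \emph{closed} if there is no arrow $u\to v$ with $u\in H$ and $v\notin H$. Its \emph{dimension vector} has $i$-th entry $\#\{j\in H:w(j)=i\}$.
\end{definition}

The span of $\{z_j:j\in H\}$ is a subrepresentation exactly when $H$ is closed.

A \emph{string} is an open word in $Q$, and a \emph{band} is a cyclic word in $Q$, in which no $\alpha\alpha^+$ or its inverse occurs. A string module is $M(w)$ with all $\lambda_a=1$. The quasi-simple band module $M(w,\lambda,1)$ is $M(w)$ with one scalar equal to $\lambda$ and the others equal to $1$.

The curve $\gamma(w)$ of a string or band is drawn as follows \cite[Section 5.1]{BV}. Each letter gives a segment cutting off its corner. On a given side of $\tau_i$, at most one arrow ends and at most one starts, and their product is a relation. So consecutive segments lie on opposite sides of their common arc, and they join up. For a band this produces a closed curve. For a string, each end is continued across one more triangle to the opposite vertex, which produces an arc, possibly with self-intersections. In both cases $\gamma(w)$ crosses $\tau_{w(1)},\dots,\tau_{w(m)}$ in order, and we put
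\[
\cross(\gamma(w),T)=\prod_{j=1}^m x_{w(j)}.
\]

\section{Snake Graphs}\label{sec:snake}

Fix a string or band $w$ with diagram $\Gamma$.

\subsection{Snake Graphs and Band Graphs}

The two triangles at the $j$-th crossing form a quadrilateral with diagonal $\tau_{w(j)}$. Its boundary, a weighted $4$-cycle, is the \emph{tile} $G_j$. For an arrow $a\colon u\to v$ of $\Gamma$, both $G_u$ and $G_v$ contain the third edge of $\bar a$. We glue them along this edge and call it $e_a$. Doing so for every $a$ gives a graph $\mathcal{G}$, which is the \emph{snake graph} or \emph{band graph} of $\gamma(w)$. If a tile has two glued edges, they belong to different triangles of the tile and so are distinct. In a band graph one glued edge is chosen as the \emph{cut edge}, and cutting along it leaves a snake graph.

A snake graph is drawn with diagonals running from northwest to southeast and with each tile north or east of the previous one. The tile $G_1$ has the orientation of $\mathcal{O}$, and the orientations alternate. In particular, the south edge of $G_1$ is a predecessor of its diagonal. The \emph{minimal matching} $P_-$ is the unique perfect matching which contains this edge and no glued edge. For a perfect matching $P$, the \emph{weight} $\wt(P)$ is the product of the weights of its edges. The \emph{height monomial} $y(P)$ is the product of the $y_{w(j)}$ over the tiles $G_j$ enclosed by the symmetric difference $P\ominus P_-$.

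Say that a perfect matching $P$ \emph{splits} at a glued edge $e$ if either $e\in P$, or the edges of $P$ at the two endpoints of $e$ lie on the same side of $e$. Cutting the graph along $e$ creates two copies of $e$. If $P$ splits at $e$, we obtain a perfect matching $\widehat P$ of the cut graph: take both copies if $e\in P$, and otherwise add the copy whose endpoints have become uncovered. This is a bijection
\begin{equation}\label{eq:cut}
\left\{\begin{array}{c}\text{perfect matchings}\\ \text{which split at }e\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{perfect matchings of the cut graph}\\ \text{containing at least one copy of }e\end{array}\right\},
\end{equation}
whose inverse deletes one copy of $e$.

A perfect matching $P$ of a band graph is \emph{good} if it splits at the cut edge. Its weight is again the product of the weights of its edges, and its height monomial is that of $\widehat P$. We write $\operatorname{Match}(\mathcal{G})$ for the set of perfect matchings of a snake graph, or of good matchings of a band graph.

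\begin{remark}
At a pending arc, the rule above produces the end tile and the four pieces displayed in \cite[Section 3.1]{BV}. In Table 1 there, the second, third and fourth curves belong with the third, fourth and second graphs, respectively. This is the pairing required by the tile labels and by the description of the same graphs through strings in \cite[Section 6.1]{BV}.
\end{remark}

\subsection{Matchings from Tiles}

The two predecessors of the diagonal of $G_j$ are opposite edges, and so are the two successors. The two perfect matchings of $G_j$ are therefore the pair of predecessors $P_j^0$, of weight $p_{w(j)}$, and the pair of successors $P_j^1$, of weight $q_{w(j)}$. We write sets of edges as formal sums.

\begin{lemma}\label{lem:match}
The rule
\[
H\longmapsto P_H=\sum_{j\notin H}P_j^0+\sum_{j\in H}P_j^1-\sum_{a\in\Gamma_1}e_a
\]
is a bijection from the closed subsets of $\Gamma_0$ to $\operatorname{Match}(\mathcal{G})$. Moreover,
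\[
\wt(P_H)=\frac{\prod_{j\notin H}p_{w(j)}\prod_{j\in H}q_{w(j)}}{\prod_{a\in\Gamma_1}c_{\bar a}},
\qquad
y(P_H)=\prod_{j\in H}y_{w(j)}.
\]
\end{lemma}

\begin{proof}
Cut $\mathcal{G}$ along its glued edges one at a time, starting with the cut edge in the band case. The matchings which split at the cut edge are by definition the good ones. Every other cut separates a snake graph into two snake graphs. Each of these has an even number of vertices, so the endpoints of the edge being cut cannot be matched to different sides. At such a cut, then, every perfect matching splits.

Apply \eqref{eq:cut} at each step, noting that a cut does not change which other edges are used. This identifies $\operatorname{Match}(\mathcal{G})$ with the choices of a perfect matching in every tile such that each $e_a$ is chosen at least once. The matching of $\mathcal{G}$ is recovered by deleting one copy of each $e_a$.

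Record a choice by the set $H$ of those $j$ for which $P_j^1$ is chosen. For $a\colon u\to v$, the edge $e_a$ is a predecessor in $G_u$ and a successor in $G_v$. Hence both tiles omit it exactly when $u\in H$ and $v\notin H$. This proves the bijection and the formula for the weight.

For the height we may work in a snake graph, since in the band case $\widehat{P_H}$ is given by the same formula with the cut edge left out of the last sum. When $H=\emptyset$, each glued edge is chosen exactly once. So $P_\emptyset$ contains no glued edge, and it contains the south edge of $G_1$. Thus $P_\emptyset=P_-$, and
\[
P_H-P_-=\sum_{j\in H}(P_j^1-P_j^0).
\]
Modulo $2$, this is the sum of the boundaries of the tiles $G_j$ with $j\in H$. These are therefore the tiles enclosed by $P_H\ominus P_-$.
\end{proof}

\section{Caldero-Chapoton Map}\label{sec:CC}

Let $M$ be a finite-dimensional $\Lambda$-module. We write $\Gr_{\mathbf e}(M)$ for the projective variety of its subrepresentations with dimension vector $\mathbf e$, and $\chi$ for the Euler characteristic (topological if $K=\mathbb{C}$, and $\ell$-adic in general). With $S_i$ the simple module at $i$, the $g$-vector $\mathbf g(M)$ has entries
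\[
g_i(M)=-\dim\Hom_\Lambda(S_i,M)+\dim\Ext^1_\Lambda(S_i,M).
\]
Let $C_Q$ be the matrix whose $(k,i)$ entry is the number of arrows $i\to k$ minus the number of arrows $k\to i$. The Caldero-Chapoton function with principal coefficients is
\[
CC_{prin}(M)=\mathbf x^{\mathbf g(M)}\sum_{\mathbf e}\chi(\Gr_{\mathbf e}(M))\,\mathbf x^{C_Q\mathbf e}\,\mathbf y^{\mathbf e}.
\]
By \eqref{eq:pq}, we have $\mathbf x^{C_Q\mathbf e}\,\mathbf y^{\mathbf e}=\prod_i(y_iq_i/p_i)^{e_i}$.

\subsection{Quiver Grassmannians}

We use the following standard fact \cite{BB}: if $K^\times$ acts algebraically on a projective variety $X$, then $\chi(X)=\chi(X^{K^\times})$.

\begin{lemma}\label{lem:euler}
Let $w$ be an open or cyclic word in any quiver $R$, with diagram $\Gamma$, and let $M=M(w)$ with any nonzero scalars. Then $\chi(\Gr_{\mathbf e}(M))$ is the number of closed subsets of $\Gamma_0$ with dimension vector $\mathbf e$.
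\end{lemma}

\begin{proof}
Delete from $R$ the vertices and arrows which $w$ does not use, and induct on $|\Gamma_0|-|R_0|$. If this is zero, every $M_i$ is one-dimensional. The subrepresentations are then the spans of the closed subsets, and each $\Gr_{\mathbf e}(M)$ is a point or is empty.

Suppose now that $w$ repeats a vertex. We claim that
\begin{equation}\label{eq:count}
|R_1|-|R_0|>|\Gamma_1|-|\Gamma_0|.
\end{equation}
If $w$ is open, the right side is $-1$. The connected graph $R$ is not a tree, because a reduced walk in a tree repeats no vertex, so $|R_1|\ge|R_0|$. If $w$ is cyclic, the right side is $0$, and every vertex of $R$ has degree at least two. If all degrees were two, $R$ would be a cycle, and $w$, being reduced and not a proper power, would go around it exactly once and repeat no vertex. So $|R_1|>|R_0|$, and the claim follows.

Consider the linear system
\[
d(v)-d(u)=\varphi(\bar a)\qquad\text{for all }a\colon u\to v\text{ in }\Gamma,
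\]
in the unknowns $d\in\mathbb{Q}^{\Gamma_0}$ and $\varphi\in\mathbb{Q}^{R_1}$. Its solution space has dimension at least $|\Gamma_0|+|R_1|-|\Gamma_1|$, which exceeds $|R_0|$ by \eqref{eq:count}. Since $d$ determines $\varphi$, the solutions in which $d(j)$ depends only on $w(j)$ form a space of dimension at most $|R_0|$. Hence there is an integer solution in which $d$ separates two vertices of $\Gamma$ lying over the same vertex of $R$.

Grade $M$ by $\deg z_j=d(j)$. Each $M_\alpha$ is homogeneous of degree $\varphi(\alpha)$, so $t\cdot z_j=t^{d(j)}z_j$ defines an action of $K^\times$ on $\Gr_{\mathbf e}(M)$. Its fixed points are the graded subrepresentations.

Let $R'$ be the quiver with vertices $R_0\times\mathbb{Z}$ and an arrow $(s(\alpha),k)\to(t(\alpha),k+\varphi(\alpha))$ for each $\alpha\in R_1$ and $k\in\mathbb{Z}$. Then $w$ lifts to a walk $w'$ in $R'$ with $w'(j)=(w(j),d(j))$. It is a word with the same diagram, since a cancellation or a proper power in $w'$ would project to one in $w$. The graded subrepresentations of $M$ are precisely the subrepresentations of $M(w')$, formed with the same scalars. Therefore
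\[
\chi(\Gr_{\mathbf e}(M))=\sum_{\mathbf e'}\chi(\Gr_{\mathbf e'}(M(w'))),
\]
where $\mathbf e'$ runs over the dimension vectors with $\sum_k e'_{(i,k)}=e_i$ for all $i$. The word $w'$ visits more vertices than $w$, so by induction the right side counts the required closed subsets.
\end{proof}

\subsection{The $g$-Vector}

\begin{lemma}\label{lem:g}
For every finite-dimensional $\Lambda$-module $M$,
\[
\mathbf x^{\mathbf g(M)}=\prod_{i\in Q_0}\left(\frac{p_i}{x_i}\right)^{\dim M_i}\prod_{\alpha\in Q_1}c_\alpha^{-\rank M_\alpha}.
\]
\end{lemma}

\begin{proof}
When $\alpha^+$ is not defined, let $M_{\alpha^+}$ denote the zero map on $M_{t(\alpha)}$. An extension of $S_i$ by $M$ is obtained by adjoining a vector $z$ at the vertex $i$ and choosing its image $f_\alpha\in M_{t(\alpha)}$ under each arrow $\alpha$ starting at $i$. The relations hold exactly when $f_\alpha\in\ker M_{\alpha^+}$ for each such $\alpha$. Replacing $z$ by $z+f$, with $f\in M_i$, adds $M_\alpha f$ to $f_\alpha$. Hence the map
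\[
M_i\longrightarrow\bigoplus_{s(\alpha)=i}\ker M_{\alpha^+},\qquad f\longmapsto(M_\alpha f)_\alpha,
\]
has cokernel $\Ext^1_\Lambda(S_i,M)$. Its kernel is $\Hom_\Lambda(S_i,M)$, so
\[
g_i(M)=-\dim M_i+\sum_{s(\alpha)=i}\left(\dim M_{t(\alpha)}-\rank M_{\alpha^+}\right).
\]
Now form $\prod_i x_i^{g_i(M)}$. The terms $\dim M_{t(\alpha)}$ contribute $\prod_i p_i^{\dim M_i}$ by \eqref{eq:pq}. The rank terms contribute $\prod_\alpha c_\alpha^{-\rank M_\alpha}$, because $x_{s(\alpha)}=c_{\alpha^+}$ and $\alpha\mapsto\alpha^+$ permutes the arrows with $c_\alpha\ne1$.
\end{proof}

\subsection{Comparing the Two Expansions}

\begin{theorem}[Banaian--Valdivieso \cite{BV}]\label{thm:main}
Let $T$ be a triangulation of an unpunctured orbifold whose orbifold points have order three. Let $w$ be a string and $M=M(w)$ its string module, or let $w$ be a band and $M=M(w,\lambda,1)$ with $\lambda\in K^\times$. Then
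\[
CC_{prin}(M)=\frac{1}{\cross(\gamma(w),T)}\sum_{P}\wt(P)\,y(P),
\]
where $P$ runs over the perfect matchings of the snake graph of $\gamma(w)$ in the first case, and over the good matchings of its band graph in the second.
\end{theorem}

\begin{proof}
Lemma \ref{lem:g} and \eqref{eq:ranks} give the first factor below, and Lemma \ref{lem:euler} gives the second:
\[
CC_{prin}(M)=\frac{\prod_{j\in\Gamma_0}p_{w(j)}}{\cross(\gamma(w),T)\prod_{a\in\Gamma_1}c_{\bar a}}\;\cdot\sum_{H\text{ closed}}\ \prod_{j\in H}\frac{y_{w(j)}\,q_{w(j)}}{p_{w(j)}}.
\]
By Lemma \ref{lem:match}, the term indexed by $H$ is $\wt(P_H)\,y(P_H)/\cross(\gamma(w),T)$, and $P_H$ runs once through $\operatorname{Match}(\mathcal{G})$.
\end{proof}

\subsection{An Example}

Take a disk with one marked point and two orbifold points, triangulated by two pending arcs. The quiver has a loop $\epsilon$ at $1$, an arrow $\alpha\colon1\to2$, and a loop $\rho$ at $2$. The local weights are
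\[
p_1=x_1,\quad q_1=p_2=x_1x_2,\quad q_2=x_2,\qquad c_\epsilon=x_1,\quad c_\alpha=1,\quad c_\rho=x_2.
\]
The band $w=\epsilon\alpha\rho\alpha^{-1}$ has vertices $(w(1),\dots,w(4))=(1,1,2,2)$, and its diagram has arrows $1\to2\to3\to4$ and $1\to4$. Lemma \ref{lem:match} lists the five good matchings.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
H&\emptyset&\{4\}&\{3,4\}&\{2,3,4\}&\{1,2,3,4\}\\\hline
\wt(P_H)&x_1^3x_2&x_1^2x_2&x_1x_2&x_1x_2^2&x_1x_2^3\\
y(P_H)&1&y_2&y_2^2&y_1y_2^2&y_1^2y_2^2
\end{array}
\]
For $M=M(w,\lambda,1)$, the grading $d=(0,1,1,0)$, with $\varphi$ equal to $1,0,-1$ on $\epsilon,\alpha,\rho$, completes the induction of Lemma \ref{lem:euler} in one step. The dimension vector of $M$ is $(2,2)$ and the three arrows have ranks $1,2,1$, so Lemma \ref{lem:g} gives $\mathbf x^{\mathbf g(M)}=x_1/x_2$. The crossing monomial is $x_1^2x_2^2$, and both sides of Theorem \ref{thm:main} equal
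\[
\frac{x_1^2+x_1y_2+y_2^2+x_2y_1y_2^2+x_2^2y_1^2y_2^2}{x_1x_2}.
\]

\end{document}
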